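\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Feller's canonical form for Markov processes with no positive jumps and its application to exit problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend Feller's classification of one-dimensional diffusions to Markov processes with no positive jumps. Every irreducible Hunt process of this kind is determined by an operator $\frac{d}{dm}\cD$, where $\cD$ is the sum of a derivative and a one-sided jump term. For processes which enter both half-lines immediately from every point, we determine exactly which operators occur. No smoothness, symmetry or sector condition is assumed. We then solve the exit problem, estimate the scale function within a factor of $4$, and obtain a recurrence criterion, a dual process and a limit theorem.
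\end{abstract}

\section{Introduction}

The \emph{exit problem} asks when and where a real-valued Markov process $U$ leaves an interval $(b,a)$. If $U$ has no positive jumps, its passage times above $a$ and below $b$ satisfy
\begin{align}\label{intro}
\bE_x\big(e^{-q\tau_a^+};\tau_a^+<\tau_b^-\big)=\frac{W^{(q)}(x,b)}{W^{(q)}(a,b)}
\end{align}
for a function $W^{(q)}$ called the \emph{$q$-scale function}. Two classes of such processes are completely known. By Feller's theorem \cite{Fel,IM}, the regular diffusions without killing are the processes generated by $\frac{d}{dm}\frac{d}{ds}$ for a scale $s$ and a speed measure $m$, and then $W^{(0)}(x,y)=s(x)-s(y)$ for $x>y$. The spectrally negative L\'evy processes are listed by the L\'evy--Khintchine formula for their Laplace exponent $\Psi$, and then $W^{(q)}(\cdot,0)$ has Laplace transform $1/(\Psi-q)$.

Other families have been added one at a time. Kyprianou and Loeffen \cite{KL} changed the drift of a L\'evy process at one level, and Czarna, P\'erez, Rolski and Yamazaki \cite{CPRY} allowed level-dependent drifts. Noba and Yano \cite{NY} used excursion theory to join two different L\'evy processes at zero, and solved the exit and approximation problems for the resulting process. Noba treated more general junctions \cite{N2} and space-time changes \cite{N3}.

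There is also a general theory. Noba \cite{N1} proved \eqref{intro} and a potential formula for irreducible standard processes with no positive jumps having a reference measure, with $W^{(q)}$ defined through excursion measures. Noba and Yamato \cite{NYa} derived $W^{(q)}$ from $W^{(0)}$ by a Volterra equation. Choi and Patie \cite{CP} developed the theory for chains. (Patie and Vigon have announced a potential theory for continuous state space, which we have not seen.) These results start from a given process. They do not say which processes exist, nor how $W^{(0)}$ is computed from infinitesimal data.

In this paper we answer these two questions. The operator which replaces Feller's is
\begin{align}\label{canon}
\frac{d}{dm}\cD,\qquad
\cD f(x)=\sigma(x)\frac{df}{ds}(x)+\int_{\{u<x<v\}}\big(f(x)-f(u)\big)J(du\,dv).
\end{align}
Here $\sigma\ge0$, and $J(du\,dv)$ is the intensity, relative to $m$, of jumps from $v$ down to $u$. The only integrability required is the local finiteness of $\int\sigma\,ds$ and $\int(s(v)-s(u))^2J(du\,dv)$. The scale function $W=W^{(0)}$ is the solution of $\cD W(\cdot,y)=1$ on $(y,\infty)$, understood as the increasing limit of the solutions with $\sigma+\eps$ in place of $\sigma$. Let $\cR(b,a)$ be the resistance of $(b,a)$, defined by the variational problem \eqref{res}. Our main results are the following.
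\begin{enumerate}
\item[(A)] Every irreducible Hunt process on $\bR$ with no positive jumps is given by a quadruple $(s,\sigma,J,m)$, which determines its law (Theorem \ref{main}).
\item[(B)] A quadruple belongs to a process which enters both half-lines immediately from every point if and only if $\cR(x-\eta,x+\eta)\to0$ as $\eta\downarrow0$ for all $x$ (Theorems \ref{constr} and \ref{main}).
\item[(C)] We always have $\frac14\cR(b,a)\le W(a,b)\le\cR(b,a)$, and $W$ decreases when $\sigma$ and $J$ increase (Theorem \ref{scale}).
\end{enumerate}
The class in (A) contains all the processes of \cite{KL} and \cite{NY}. The class in (B) contains the regular diffusions, the spectrally negative L\'evy processes of unbounded variation, and the processes of \cite{NY} made from two of the latter. Our existence theorem is limited to class (B). Since \eqref{canon} is in divergence form, we make no claim about the stochastic differential equation considered in \cite{NY}.

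A related structure theorem is the Beurling--Deny formula and its non-symmetric extension \cite{HMS}. It needs a sector condition, which already fails for $\Psi(\lambda)=\lambda\log\lambda$. What replaces it here is that \eqref{canon} always satisfies a sector inequality on monotone functions; see \eqref{sector}. We borrow several ideas. The jump term in \eqref{canon} is suggested by the cycle decomposition of Markov chains \cite{Kalp}, each jump being paired with the climb back to its starting level. Traces on discrete sets and resistances are used as in Kigami's symmetric theory \cite{Kig}. The maximum principle is proved by Stampacchia's truncation. The limit theorem is modelled on those of Stone \cite{Sto} and Croydon \cite{Cro}.

Section 2 fixes notation. Section 3 constructs and estimates the scale function of \eqref{canon}. Section 4 constructs the process, and Section 5 proves that every process has the canonical form. Section 6 treats the exit problem, potential measures, recurrence and duality. Section 7 deals with approximation.

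\section{Notation and preliminaries}

By a \emph{process} we mean a Hunt process $(U,\bP_x)$ on $\bR$, or on an open interval, with lifetime $\zeta\le\infty$ and with $U_t\le U_{t-}$ for $0<t<\zeta$. The cemetery $\partial$ is the point at infinity, $U_\infty=\partial$, and functions vanish at $\partial$. We set
\begin{gather*}
T_y=\inf\{t\ge0:U_t=y\},\qquad \tau_a^+=\inf\{t\ge0:U_t\ge a\},\\
\tau_b^-=\zeta\wedge\inf\{t\ge0:U_t\le b\},\qquad \tau_{b,a}=\tau_a^+\wedge\tau_b^-.
\end{gather*}
We constantly use the fact that a path going from one level to a higher one visits all levels in between. If $\bP_x(\tau_a^+<\infty)>0$ for some $a>x$, then
\begin{align}\label{up}
\tau^+_{x+\eta}\downarrow0\quad\text{as }\eta\downarrow0,\quad\bP_x\text{-a.s.}
\end{align}
Indeed, $T=\inf\{t:U_t>x\}$ satisfies $U_T=x$ and $T\circ\theta_T=0$ on $\{T<\infty\}$, so the strong Markov property gives $\bP_x(T=0)=1$.

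\begin{Def}
A process is \emph{irreducible} if $\bP_x(T_y<\infty)>0$ for all $x,y$. It is \emph{regular} if, for every $x$, it $\bP_x$-a.s.\ visits both $(x,\infty)$ and $(-\infty,x)$ at arbitrarily small times.
\end{Def}

A regular process is irreducible. Indeed, for each $x$ there is $\eta>0$ such that with positive $\bP_x$-probability the path visits $x+\eta$, then $x-\eta$, and then $x+\eta$ again. So the communication classes are open. For an irreducible process we have $\sup_x\bE_x(\tau_{b,a})<\infty$, because $\bP_x(\tau_a^+\le t)\ge\bP_b(\tau_a^+\le t)>0$ for $x\in(b,a)$ and large $t$.

For $q\ge0$ we write
\[
R^{(q)}_{b,a}f(x)=\bE_x\Big(\int_0^{\tau_{b,a}}e^{-qt}f(U_t)dt\Big),\qquad R_{b,a}=R^{(0)}_{b,a}.
\]
If $R_{b,a}$ is bounded, then $R^{(q)}_{b,a}=\sum_{n\ge0}(-q)^nR_{b,a}^{n+1}$ for small $q$. Hence $R_{b,a}$ determines the law of $U$ killed at $\tau_{b,a}$. Since $\tau_{-n,n}\uparrow\zeta$, these kernels together determine the law of $U$.

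We turn to the analytic data. Let $s:\bR\to\bR$ be continuous and strictly increasing, let $\sigma:\bR\to[0,\infty)$ be Borel, and let $J$ be a Radon measure on
\[
\Delta=\{(u,v):-\infty\le u<v\le\infty\}.
\]
Mass at $u=-\infty$ or $v=\infty$ accounts for killing and for upward drift. We write $f'=df/ds$, and ``a.e.'' refers to $ds$. Let $\cF$ be the space of functions which vanish near $-\infty$ and are locally Lipschitz with respect to $s$. We put $f(-\infty)=0$. For $\eps\ge0$ and $b<a$ we set
\[
Q^\eps_{b,a}(f)=\int_b^a(\sigma+\eps)f'^2ds+\frac12\int_\Delta\Big(\int_{(u,v)\cap(b,a)}df\Big)^2J(du\,dv),\qquad Q_{b,a}=Q^0_{b,a}.
\]

\begin{Def}
We call $(s,\sigma,J)$ a \emph{triplet} if $Q_{b,a}(s)<\infty$ for all $b<a$. Its \emph{resistance} is
\begin{align}\label{res}
\cR(b,a)=\sup\big\{(f(a)-f(b))^2:f\in\cF\text{ non-decreasing},\ Q_{b,a}(f)\le1\big\},
\end{align}
which lies in $(0,\infty]$. A \emph{speed measure} is a Radon measure on $\bR$ with full support.
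\end{Def}

For $z<x$ put $K(x,z)=J(\{u<z,\ v>x\})$. The triplet condition says that $\sigma$ is locally $ds$-integrable and that $K$ is $ds\otimes ds$-integrable on bounded subsets of $\{z<x\}$. Thus, for $f\in\cF$, the functions
\begin{gather*}
\cJ f(x)=\int_{\{u<x<v\}}\big(f(x)-f(u)\big)J(du\,dv)=\int_{-\infty}^xK(x,z)df(z),\\
\cD_\eps f=(\sigma+\eps)f'+\cJ f,\qquad \cD f=\cD_0f
\end{gather*}
are defined a.e.\ and locally integrable. If $f$ vanishes on $(-\infty,b]$, Fubini's theorem gives
\begin{align}\label{energy}
\int_b^a\cD_\eps f\,df=Q^\eps_{b,a}(f).
\end{align}
For non-decreasing $f$ this holds even without the triplet condition. If both this $f$ and $g\in\cF$ are non-decreasing, we can bound $f(x)-f(u)$ by the increment of $f$ over $(u,v)\cap(b,a)$. The Schwarz inequality then gives
\begin{align}\label{sector}
\int_b^a\cD_\eps f\,dg\le2\sqrt{Q^\eps_{b,a}(f)\,Q^\eps_{b,a}(g)}.
\end{align}

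\section{Maximum principles and scale functions}

We fix a triplet $(s,\sigma,J)$.

\begin{Lem}\label{record}
Let $\eps>0$ and $f\in\cF$. If $\cD_\eps f\le0$ a.e.\ on $(b,a)$, then $\sup_{(-\infty,a]}f=\sup_{(-\infty,b]}f$.
\end{Lem}
\begin{proof}
The function $\bar f(x)=\sup_{z\le x}f(z)\ge0$ belongs to $\cF$ and is locally constant off the closed set $E=\{f=\bar f\}$. At a.e.\ point of $E$ we have $f'=\bar f'\ge0$ and $\cJ f\ge0$, so that $\eps\bar f'\le\cD_\eps f$. Hence $\bar f'=0$ a.e.\ on $(b,a)$.
\end{proof}

\begin{Lem}\label{maxeps}
Let $\eps>0$, $k\ge0$, and let $f\in\cF$ satisfy $f\le k$ on $(-\infty,b]\cup\{a\}$. Suppose that $\cD_\eps f=g$ a.e.\ on $(b,a)$, where $g$ has bounded variation and the measure $dg$ is non-negative on $(b,a)\cap\{f>k\}$. Then $f\le k$ on $[b,a]$.
\end{Lem}
\begin{proof}
Set $\phi=(f-k)^+1_{(-\infty,a]}\in\cF$. For $(u,v)\in\Delta$ with $u<a$ we have
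\[
\int_u^v\big(f(x)-f(u)\big)d\phi(x)=\int_{f(u)}^{f(v\wedge a)}\big(r-f(u)\big)1_{\{r>k\}}dr\ge0,
\]
whichever of the two endpoints is larger. Thus $\int\cJ f\,d\phi\ge0$, and
\[
\eps\int\phi'^2ds\le\int\cD_\eps f\,d\phi=-\int_{(b,a)}\phi\,dg\le0.
\]
Hence $\phi=0$.
\end{proof}

\begin{Thm}\label{scale}
For $\eps>0$ and $y\in\bR$ there is a unique $W_\eps(\cdot,y)\in\cF$ which vanishes on $(-\infty,y]$ and satisfies
\begin{align}\label{volterra}
\cD_\eps W_\eps(\cdot,y)=1\quad\text{a.e.\ on }(y,\infty).
\end{align}
The function $W_\eps$ is continuous on $\bR^2$ and increases, as $\eps\downarrow0$, to a function $W:\bR^2\to[0,\infty]$ with the following properties.
\begin{enumerate}
\item[$(i)$] $W(x,y)$ is non-decreasing in $x$, non-increasing and right-continuous in $y$, and $W(x,y)\le W(x,z)+W(z,y)$.
\item[$(ii)$] $\frac14\cR(b,a)\le W(a,b)\le\cR(b,a)$ for all $b<a$.
\item[$(iii)$] If $(s,\tilde\sigma,\tilde J)$ is a triplet with $\tilde\sigma\ge\sigma$ and $\tilde J\ge J$, then $\tilde W\le W$.
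\end{enumerate}
\end{Thm}
We call $W$ the \emph{scale function} of the triplet.
\begin{proof}
{\bf Step 1.} We solve \eqref{volterra}. Uniqueness follows from Lemma \ref{record}. For existence, replace $J$ by $J^{[n]}=1_{\{v-u>1/n\}}J$. The corresponding kernel $K_n$ is locally bounded, so the Volterra equation
\[
(\sigma(x)+\eps)w_n(x)+\int_y^xK_n(x,z)w_n(z)ds(z)=1,\qquad x>y,
\]
has a solution bounded on bounded sets. Put $f_n(x)=\int_y^{x\vee y}w_nds$. Lemma \ref{record} applied to $-f_n$ gives $f_n\ge0$. Lemma \ref{maxeps} with $b=y$ and $k=f_n(a)$ shows that $f_n$ is non-decreasing. The equation now gives $0\le w_n\le1/\eps$ a.e.

Let $w$ be a weak$^*$ limit of a subsequence in $L^\infty(ds)$. Since $\sigma$ and $K$ are locally integrable and $K_n\uparrow K$, the equation passes to the limit against bounded test functions of compact support. So $\int_y^{x\vee y}w\,ds$ solves \eqref{volterra}, and its derivative lies in $[0,1/\eps]$.

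{\bf Step 2.} We prove $(i)$ and $(iii)$. For $y<z$, the function $f=W_\eps(\cdot,y)-W_\eps(\cdot,z)$ satisfies $\cD_\eps f=1_{(y,z)}$. Lemma \ref{record}, applied to $-f$ and then to $f$ on the right of $z$, yields
\[
0\le W_\eps(x,y)-W_\eps(x,z)\le W_\eps(z,y)\le(s(z)-s(y))/\eps.
\]
So $W_\eps$ is continuous and satisfies $(i)$. In the situation of $(iii)$ we have $\tilde\cD_\eps W_\eps(\cdot,y)\ge1$ on $(y,\infty)$, because $W_\eps(\cdot,y)$ is non-decreasing. Hence $\tilde W_\eps\le W_\eps$ by Lemma \ref{record}. In particular $W_\eps$ increases as $\eps\downarrow0$. The limit is lower semicontinuous, and therefore right-continuous in $y$.

{\bf Step 3.} We prove $(ii)$. Let $f=W_\eps(\cdot,b)$. By \eqref{energy} we have $f(a)=Q^\eps_{b,a}(f)\ge Q_{b,a}(f)$, whence $f(a)\le\cR(b,a)$. For non-decreasing $g\in\cF$, \eqref{sector} gives
\[
(g(a)-g(b))^2\le4W_\eps(a,b)Q^\eps_{b,a}(g).
\]
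Letting $\eps\downarrow0$ we obtain $\cR(b,a)\le4W(a,b)$.
\end{proof}

For L\'evy processes, $(ii)$ corresponds to the classical estimate of renewal functions \cite[Proposition III.1]{Ber}.

For a finite signed measure $\mu$ of compact support we write $W_\eps\mu=\int W_\eps(\cdot,y)\mu(dy)$, and similarly for other kernels. By Fubini's theorem, $W_\eps\mu\in\cF$ and $\cD_\eps W_\eps\mu(x)=\mu((-\infty,x))$ a.e. Let $\mathcal I$ be the set of intervals $I=[l,r)$ with dyadic rational endpoints $l<r$, and let $g_I(x)$ be the length of $I\cap(-\infty,x)$. The next lemma lets us recognize $W$.

\begin{Lem}\label{verify}
Let $V:\bR^2\to[0,\infty)$ vanish for $x\le y$, be non-decreasing in $x$, and be non-increasing and right-continuous in $y$. Suppose that, for every $I\in\mathcal I$, the function $f_I=\int_IV(\cdot,y)dy$ belongs to $\cF$ and $\cD f_I=g_I$ a.e. Then $V=W$.
\end{Lem}
\begin{proof}
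Fix $I=[l,r)$ and $a$, and let $0\le f_I'\le L$ on $(-\infty,a]$. The function $h=f_I-\int_IW_\eps(\cdot,y)dy$ satisfies $\cD_\eps h=\eps f_I'$. Lemma \ref{record} gives
\[
0\le h\le\eps LW_\eps(\cdot,l)\quad\text{on }(-\infty,a].
\]
The first inequality, valid for all $I$, shows that $W$ is finite. The second then shows that $\int_IW(x,y)dy=\int_IV(x,y)dy$. Both integrands are right-continuous in $y$, so they agree.
\end{proof}

When $W$ is finite we set, for $x\le a$ and $y\in[b,a]$,
\[
G_{b,a}(x,y)=\frac{W(x,b)W(a,y)}{W(a,b)}-W(x,y),
\]
and we write $G_{b,a}f(x)=\int_{(b,a)}G_{b,a}(x,y)f(y)m(dy)$ for a function $f$.

\begin{Def}\label{char}
Let $(s,\sigma,J)$ be a triplet and $m$ a speed measure. A process on $\bR$ has \emph{characteristics} $(s,\sigma,J,m)$ if $W$ is finite and, for all $b<x<a$ and bounded Borel $f$,
\begin{align}
\bP_x(\tau_a^+<\tau_b^-)&=W(x,b)/W(a,b),\label{E}\\
R_{b,a}f(x)&=G_{b,a}f(x).\label{P}
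\end{align}
\end{Def}

This is the precise meaning of \eqref{canon}. Indeed, \eqref{P} says that $R_{b,a}f$ is the limit as $\eps\downarrow0$ of the solution of $\frac{d}{dm}\cD_\eps h=-f$ on $(b,a)$ with $h=0$ on $(-\infty,b]\cup\{a\}$. By Section 2, the characteristics determine the law of the process. Note also that \eqref{E} and the strong Markov property imply
\begin{align}\label{harm}
\bE_x\big(W(U_{\tau_{b,a}},y)\big)=W(x,y),\qquad y\le b<x<a.
\end{align}

\begin{Lem}\label{restrict}
Let $W$ be finite, let $b<b'<x<a'<a$ and put $\tau=\tau_{b',a'}$. Suppose that a process satisfies $R_{b,a}(z,dy)=G_{b,a}(z,y)m(dy)$ for all $z\in(b,a)$, where $m$ is a Radon measure on $(b,a)$. Suppose also that $\bE_x(W(U_\tau,y))=W(x,y)$ for $y=b$ and $y=b'$. Then \eqref{E} and \eqref{P} hold for $b'<x<a'$.
\end{Lem}
\begin{proof}
Since $U_\tau\in(-\infty,b']\cup\{a',\partial\}$, the case $y=b'$ gives \eqref{E}. Let $f$ vanish off $(b',a')$. On $(-\infty,a']$, the function $R_{b,a}f$ is a multiple of $W(\cdot,b)$ minus $W(fm)$. Therefore
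\[
R_{b',a'}f(x)=R_{b,a}f(x)-\bE_x\big(R_{b,a}f(U_\tau)\big)=\bE_x\big(W(fm)(U_\tau)\big)-W(fm)(x),
\]
which equals $G_{b',a'}f(x)$ by \eqref{E}.
\end{proof}

\section{Construction of the processes}

In this section we assume that the triplet satisfies
\begin{align}\label{R}
\lim_{\eta\downarrow0}\cR(x-\eta,x+\eta)=0\quad\text{for all }x\in\bR.
\end{align}
By $(i)$ and $(ii)$ of Theorem \ref{scale}, $W$ is then finite and continuous on $\bR^2$, and positive for $x>y$. By Dini's theorem, $W_\eps\to W$ locally uniformly.

\begin{Lem}\label{max}
Let $\mu$ be a finite signed measure on $[b,a]$ and let $k\ge0$. If $W\mu(a)\le k$ and $\mu$ is non-negative on $\{W\mu>k\}$, then $W\mu\le k$ on $[b,a]$.
\end{Lem}
\begin{proof}
Let $k'>k$. For small $\eps$ we have $[b,a]\cap\{W_\eps\mu>k'\}\subset\{W\mu>k\}$. So Lemma \ref{maxeps} gives $W_\eps\mu\le k'$ on $[b,a]$. Let $\eps\downarrow0$ and $k'\downarrow k$.
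\end{proof}

\begin{Lem}\label{dense}
The functions $W(\cdot,y)$, $y\in[b,a)$, span a dense subspace of $\{f\in C[b,a]:f(b)=0\}$. The functions $G_{b,a}(\cdot,y)$, $y\in(b,a)$, span a dense subspace of $C_0(b,a)$.
\end{Lem}
\begin{proof}
Let $b=y_0<\dots<y_N=a$ be the partition into $N=2^n$ equal parts. The matrix $(W(y_i,y_{j-1}))_{1\le i,j\le N}$ is triangular and invertible. So a unique linear combination $P_nf$ of $W(\cdot,y_0),\dots,W(\cdot,y_{N-1})$ agrees with $f$ at the partition points. Lemma \ref{max} gives $P_nf\le\max_if(y_i)$. Hence
\[
P_nf(x)=\sum_{i\ge1}\beta_i(x)f(y_i),\qquad\beta_i(x)\ge0,\qquad\sum_{i\ge1}\beta_i(x)\le1.
\]
Let $x>b$, and let $x_n$ be the first partition point in $[x,a]$. By triangularity, $\beta_i(x)=0$ for $y_i>x_n$. Taking $f=W(\cdot,y)$ for a partition point $y<x$, we get
\[
\sum_{y<y_i\le x_n}\beta_i(x)\ge\frac{W(x,y)}{W(x_n,y)}\longrightarrow1\qquad(n\to\infty).
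\]
Thus $P_nf\to f$ boundedly and pointwise, that is, weakly in $C[b,a]$. The first assertion follows from the Hahn--Banach theorem. For the second, apply the projection $f\mapsto f-f(a)W(\cdot,b)/W(a,b)$.
\end{proof}

\begin{Thm}\label{constr}
For every triplet satisfying \eqref{R} and every speed measure $m$, there is a process with characteristics $(s,\sigma,J,m)$. It is unique in law and regular. When killed at $\tau_{b,a}$, it is a Feller process on $(b,a)$ with generator $-G_{b,a}^{-1}$.
\end{Thm}
\begin{proof}
{\bf Step 1.} We construct a Feller process on $(b,a)$. The operator $G=G_{b,a}$ is bounded on $C_0(b,a)$. Since $m$ has full support, $G(\cdot,y)$ is a uniform limit of functions $Gf$, where $f$ may be supported on either side of $y$ and arbitrarily close to it. So $G$ has dense range by Lemma \ref{dense}. Moreover,
\begin{align}\label{pmp}
\text{if }\max Gf>0,\text{ then }f\ge0\text{ at some point where the maximum is attained.}
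\end{align}
Otherwise $f<0$ on $\{Gf>k\}$ for some $0<k<\max Gf$. As $Gf=W(\lambda\delta_b-fm)$ for a constant $\lambda$, this contradicts Lemma \ref{max}.

By \eqref{pmp}, the relation $\cL=\{(Gf,-f):f\in C_0(b,a)\}$ is dissipative. Its domain is dense, and $q-\cL$ is onto for $0<q<1/\|G\|$. By the Hille--Yosida theorem \cite[Section 1.4]{EK}, such a relation is single-valued and generates a strongly continuous contraction semigroup. By \eqref{pmp} again, $(q-\cL)h\le0$ implies $h\le0$, so the semigroup is positive. We obtain a Feller process $U=U^{b,a}$ with potential operator $G$.

{\bf Step 2.} We show that it has no positive jumps. Let $F$ be a set of the form $[c,a)$ or $(b,b']\cup[a',a)$, with entrance time $H$. If $f$ is supported in $F$, then $\bE_x(Gf(U_H))=Gf(x)$. Hence
\begin{align}\label{bal}
\bE_x\big(G(U_H,y)\big)=G(x,y),\qquad y\in F.
\end{align}
Take $F=[c,a)$ and $x<c$. For $y\in(c,a)$, the function
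\[
G_{c,a}(\cdot,y)=G(\cdot,y)-\frac{W(a,y)}{W(a,c)}G(\cdot,c)
\]
vanishes on $(b,c]$, so \eqref{bal} gives $\bE_x(G_{c,a}(U_H,y))=0$. By Lemma \ref{dense}, $\bP_x(c<U_H<a)=0$. Using this for rational $c$ and after rational times, we see that there are no positive jumps.

{\bf Step 3.} We prove consistency. Let $b<b'<x<a'<a$. On $(b,a']$, both $W(\cdot,b)$ and $W(\cdot,b')$ are linear combinations of $G(\cdot,a')$ and $G(\cdot,b')$. So \eqref{bal} with $F=(b,b']\cup[a',a)$ allows us to apply Lemma \ref{restrict}. Thus \eqref{E} and \eqref{P} hold for $(b',a')$. In particular $U^{b,a}$ killed at $\tau_{b',a'}$ has the law of $U^{b',a'}$.

{\bf Step 4.} We pass to the whole line. By Kolmogorov's theorem, the processes $U^{-n,n}$ can be realized so that each is obtained from the next by killing at $\tau_{-n,n}$. Let $U$ be their union, with $\zeta=\lim\tau_{-n,n}$. It is strong Markov, it is c\`adl\`ag with no positive jumps on $[0,\zeta)$, and it satisfies \eqref{E} and \eqref{P}.

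By the Feller property, $R^{(1)}_{-n-1,n+1}1$ is positive and lower semicontinuous on $[-n,n]$. So $\bE_x(e^{-\tau_{-n-1,n+1}})$ is bounded away from $1$ there. Consequently the path passes from $[-n,n]$ to the outside of $(-n-1,n+1)$ only finitely often in finite time. If $\zeta<\infty$, then either $|U_t|\to\infty$ as $t\uparrow\zeta$, or the path is bounded and coincides with that of $U^{-n,n}$ for large $n$. Thus $U$ inherits left limits and quasi-left-continuity from the $U^{-n,n}$, and it is a Hunt process.

Finally, \eqref{E} implies \eqref{up}. Letting $b\uparrow x$ in \eqref{E}, we see that $\bP_x$-a.s.\ the process goes below $x$ or dies before $\tau_a^+$. Since $\tau_a^+\downarrow0$ as $a\downarrow x$, the process is regular.
\end{proof}

\section{Canonical form of processes with no positive jumps}

\begin{Thm}\label{main}
Every irreducible process on $\bR$ has characteristics $(s,\sigma,J,m)$. A process with characteristics $(s,\sigma,J,m)$ is regular if and only if \eqref{R} holds. Hence the regular processes are exactly those constructed in Theorem \ref{constr}.
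\end{Thm}

We prepare two lemmas. Let $U$ be irreducible, and write $w_a(x,y)=\bP_x(\tau_a^+<\tau_y^-)$ for $x\le a$ and $y<a$. The strong Markov property gives
\begin{align}\label{mult}
w_a(x,y)=w_c(x,y)w_a(c,y),\qquad y<x\le c\le a.
\end{align}

\begin{Lem}\label{V}
The limit $V(x,y)=\lim_{a\to\infty}w_a(x,y)/w_a(1,0)$ exists and is finite. It is positive if and only if $x>y$. It is non-decreasing in $x$, continuous in $x\ne y$, and non-increasing and right-continuous in $y$. Moreover, $w_a(x,y)=V(x,y)/V(a,y)$.
\end{Lem}
\begin{proof}
{\bf Step 1.} Let $y<c$. By \eqref{up}, $w_{c+\eta}(c,y)\to1$ as $\eta\downarrow0$. We show that $w_c(c_j,y)\to1$ when $c_j$ increases strictly to $c$. Take $x<c_1$, and put $p=\bP_x(\tau_c^+<\infty)>0$, $S_j=\tau^+_{c_j}$ and $S=\lim S_j$. By quasi-left-continuity, $U_S=U_{S-}=c$ a.s.\ on $\{S<\infty\}$. On $\{S_j<\infty\}$, the conditional probability of $\{S<\infty\}$ given the past up to $S_j$ is at least $p$. By L\'evy's zero-one law, $S<\infty$ a.s.\ on $\bigcap_j\{S_j<\infty\}$. Hence a.s.\ only finitely many of the events
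\[
B_j=\{S_j<\infty\}\cap\theta_{S_j}^{-1}\{\tau_y^-\le\tau_c^+\}
\]
occur. Since $\bP_x(B_j)\ge p(1-w_c(c_j,y))$, the claim follows.

By \eqref{mult} and compactness, $w_a(\cdot,y)$ is therefore positive and continuous on $(y,a]$. Also $w_a(x,\cdot)$ is right-continuous, because quasi-left-continuity gives $\inf_{t\le\tau_a^+}U_t>y$ a.s.\ on $\{\tau_a^+<\tau_y^-\}$.

{\bf Step 2.} Fix $y$. For $y<z<x\le a$ put $r_a(x,z)=w_a(x,z)/w_a(x,y)\le1$. By \eqref{mult}, it decreases as $a\to\infty$ to a limit satisfying
\begin{align}\label{rr}
r(x,z)=r_a(x,z)r(a,z).
\end{align}
A path with $\tau_z^-<\tau_a^+<\tau_y^-$ visits $z$ before $\tau_a^+$. Hence
\[
w_a(x,y)\le w_a(x,z)+w_x(z,y)w_a(x,y),
\]
that is, $r_a(x,z)\ge1-w_x(z,y)$. By irreducibility this bound is positive for large $x$. By \eqref{rr}, $r(x,z)>0$ for all $x>z$, and $r(a,z)\to1$ as $a\to\infty$. For $y<z'<z$ we have $r(x,z')\ge r_a(x,z')r(a,z)$. Letting $z'\downarrow y$ and then $a\to\infty$, we get $r(x,y+)=1$. All the assertions follow from these facts and \eqref{mult}.
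\end{proof}

We next observe $U$ on a lattice. Let $\delta=2^{-n}$ and $\Lambda=\delta\mathbb Z$. For $c\in\Lambda$, let $p_c$ be the law under $\bP_c$ of the first point of $\Lambda\setminus\{c\}$ visited by $U$. This point is defined as $-\infty$ if there is none.

\begin{Lem}\label{discrete}
There are a measure $J_n$ on $\Delta\cap(\Lambda\cup\{\pm\infty\})^2$ and constants $\lambda_c>0$ such that the operator
\[
D_nf(c)=\int_{\{u<c\le v\}}\big(f(c)-f(u)\big)J_n(du\,dv),\qquad c\in\Lambda,
\]
acting on functions which vanish near $-\infty$, satisfies
\begin{gather}
D_nV(\cdot,y)(c)=1_{\{y<c\}},\qquad y\in\Lambda,\label{d1}\\
D_nf(c+\delta)-D_nf(c)=\lambda_c\Big(\int f\,dp_c-f(c)\Big).\label{d2}
\end{gather}
Moreover, $J_n(\{u<c\le v\})=1/V(c,c-\delta)$.
\end{Lem}
\begin{proof}
Let $S$ be the entrance time of $\Lambda\cap(-\infty,c)$. Let $\pi_c$ be the law of $U_S$ under $\bP_c$, with the mass of $\{S=\infty\}$ placed at $-\infty$. Let $y\in\Lambda$ and $y<c<a$. Since no level is skipped upwards, $\tau_a^+<S$ if and only if $\tau_a^+<\tau^-_{c-\delta}$, and $U_S>y$ implies $S<\tau_y^-$. Thus
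\[
w_a(c,y)=w_a(c,c-\delta)+\bE_c\big(w_a(U_S,y);S<\tau_a^+\big).
\]
Only finitely many values of $U_S$ contribute. Dividing by $w_a(1,0)$ and letting $a\to\infty$, we obtain
\begin{align}\label{d3}
V(c,y)=V(c,c-\delta)+\sum_u\pi_c(u)V(u,y).
\end{align}
Put $\rho=p_c(c+\delta)=V(c,c-\delta)/V(c+\delta,c-\delta)$. For $u<c$, including $u=-\infty$, the strong Markov property gives
\[
\pi_c(u)=p_c(u)+\rho\,\pi_{c+\delta}(u)+\rho\,\pi_{c+\delta}(c)\pi_c(u).
\]
Equation \eqref{d3} for the pair $(c+\delta,c-\delta)$ gives
\[
1-\rho\,\pi_{c+\delta}(c)=\rho\,V(c+\delta,c)/V(c,c-\delta).
\]
Setting $k_c=\pi_c/V(c,c-\delta)$ and $\lambda_c=1/(\rho V(c+\delta,c))$, we conclude that
\begin{align}\label{d4}
k_c(u)-k_{c+\delta}(u)=\lambda_cp_c(u)\ge0,\qquad u<c.
\end{align}
So we can define $J_n$ by $J_n(\{u\}\times[c,\infty])=k_c(u)$. Then \eqref{d1} follows from \eqref{d3}. Finally,
\[
D_nf(c+\delta)=\lambda_c\rho\big(f(c+\delta)-f(c)\big)+\sum_{u<c}\big(f(c)-f(u)\big)k_{c+\delta}(u),
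\]
and \eqref{d2} follows from \eqref{d4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} We construct $J$. By \eqref{d1}, for dyadic $y<c$ and large $n$,
\[
J_n([-\infty,y]\times[c,\infty])\le1/V(c,y).
\]
So along a subsequence $J_n$ converges vaguely on $\Delta$ to a Radon measure $J$.

Enumerate $\mathcal I$ as $I_i=[l_i,r_i)$, and put
\[
g_i=g_{I_i},\qquad f_i=\int_{I_i}V(\cdot,y)dy,\qquad f_i^n=\delta\sum_{y\in\Lambda\cap I_i}V(\cdot,y).
\]
These functions are non-decreasing, and $f_i$ is continuous. For large $n$ we have $|f_i^n-f_i|\le\delta V(\cdot,l_i)$ by monotonicity in $y$, and $D_nf_i^n=g_i$ on $\Lambda$ by \eqref{d1}. Evaluate this identity at lattice points tending to $x$, and insert a continuous cut-off with compact support in $\{u<x<v\}$. The integrand is non-negative, so we obtain
\begin{align}\label{fatou}
0\le\cJ f_i(x)\le g_i(x),\qquad x\in\bR.
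\end{align}

{\bf Step 2.} Let $f=\sum\alpha_if_i$ and $g=\sum\alpha_ig_i$ be finite linear combinations with the same coefficients. We prove that
\begin{align}\label{defect}
(g-\cJ f)\,df\ \text{ is a non-negative measure.}
\end{align}
Put $f^n=\sum\alpha_if_i^n$, $F^n=\sum|\alpha_i|f_i^n$, $F=\sum|\alpha_i|f_i$ and $\nabla h(c)=h(c)-h(c-\delta)$. Let $\chi\ge0$ be continuous with compact support in $(-\infty,a-1)$, where $a$ is an integer, and let $\omega$ be its modulus of continuity. Since $D_nf^n=g$, we have
\begin{align}\label{sum}
\sum_{c\in\Lambda}\chi(c)g(c)\nabla f^n(c)=\int A_n\,dJ_n,
\end{align}
where
\[
A_n(u,v)=\sum_{u<c\le v}\chi(c)\big(f^n(c)-f^n(u)\big)\nabla f^n(c).
\]
The positive measures $\sum_c\nabla f_i^n(c)\delta_c$ converge vaguely to the atomless measure $df_i$. Hence the left side of \eqref{sum} tends to $\int\chi g\,df$, and $A_n$ converges uniformly to the continuous function
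\[
A(u,v)=\int_u^v\chi(x)\big(f(x)-f(u)\big)df(x).
\]

Let $0<\eta<\frac12$. Let $\psi$ be a continuous function of $v-u$ with values in $[0,1]$, equal to $0$ for $v-u\le\eta$ and to $1$ for $v-u\ge2\eta$. The functions $\psi A_n$ vanish off a fixed compact subset of $\Delta$, so $\int\psi A_ndJ_n\to\int\psi A\,dJ$.

For the short jumps we use the elementary inequality
\begin{align}\label{elem}
\sum_{u<c\le v}\big(h(c)-h(u)\big)\nabla h(c)\ge\frac12\big(h(v)-h(u)\big)^2
\end{align}
for lattice points $u<v$. Replacing $\chi(c)$ by $\chi(u)$ in $A_n$ and applying \eqref{elem} to $f^n$, we get, for $v-u\le2\eta$,
\[
A_n(u,v)\ge-\omega(2\eta)\big(F^n(v)-F^n(u)\big)^21_{\{v\le a\}}.
\]
Applying \eqref{elem} to the non-decreasing function $F^n$, we get
\[
\int_{\{v\le a\}}\big(F^n(v)-F^n(u)\big)^2dJ_n\le2\sum_{c\le a}D_nF^n(c)\nabla F^n(c)\le2F^n(a)\sum_i|\alpha_i|g_i(a)\le C,
\]
with $C$ independent of $n$ and $\eta$. Therefore
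\[
\int\chi g\,df\ge\int\psi A\,dJ-C\omega(2\eta).
\]
By \eqref{fatou}, $\int|A|dJ\le\int\chi\,\cJ F\,dF<\infty$. Letting $\eta\downarrow0$ and using Fubini's theorem, we obtain $\int\chi g\,df\ge\int\chi\,\cJ f\,df$. This proves \eqref{defect}.

{\bf Step 3.} We construct $s$ and $\sigma$. Put
\[
s=\sum_i\gamma_if_i,\qquad\gamma_i=2^{-i}/(1+f_i(i)+g_i(i)).
\]
This function is continuous. It is strictly increasing because $f_i(l_i)=0<f_i(r_i)$. Each $f_i$ belongs to $\cF$, and $\sum_i\gamma_if_i'=1$ a.e.

Let $\ell_i=g_i-\cJ f_i$. By \eqref{defect}, for a.e.\ $x$,
\[
\Big(\sum_i\alpha_i\ell_i(x)\Big)\Big(\sum_i\alpha_if_i'(x)\Big)\ge0
\]
for all finitely supported rational sequences $\alpha$, and hence for all real ones. If two linear forms have a non-negative product and the second is not zero, then the first vanishes on the kernel of the second, and so is a non-negative multiple of it. Thus $\ell_i=\sigma f_i'$ a.e.\ for all $i$, where necessarily $\sigma=\sum_i\gamma_i\ell_i$. In other words,
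\[
\cD f_i=g_i\quad\text{a.e.}
\]
By \eqref{energy}, $Q_{b,a}(f_i)\le\int_{-\infty}^ag_i\,df_i\le f_i(a)g_i(a)$. Minkowski's inequality gives
\[
\sqrt{Q_{b,a}(s)}\le\sum_i\gamma_i\sqrt{f_i(a)g_i(a)}<\infty.
\]
So $(s,\sigma,J)$ is a triplet. By Lemma \ref{verify} its scale function is $W=V$. This proves \eqref{E}.

{\bf Step 4.} We construct $m$. Fix integers $b<a$, and write $\tau=\tau_{b,a}$, $G=G_{b,a}$ and $R=R_{b,a}$. For a starting point in $\Lambda$, let $H_0=0$, let $H_{j+1}$ be the first visit to $\Lambda\setminus\{U_{H_j}\}$ after $H_j$, and put $U^n_t=U_{H_j}$ on $[H_j,H_{j+1})$. For $\phi\in C[b,a]$ let
\[
e(c)=\bE_c\Big(\int_0^\tau\phi(U^n_t)dt\Big),\qquad c\in\Lambda.
\]
For $c\in\Lambda\cap(b,a)$ we have $H_1<\tau$ if and only if $U_{H_1}\in(b,a)$. So $e(c)=\phi(c)\bE_c(H_1\wedge\tau)+\int e\,dp_c$. By \eqref{d2},
\[
D_ne(c+\delta)-D_ne(c)=-\phi(c)m_n(\{c\}),\qquad m_n:=\sum_{c\in\Lambda\cap(b,a)}\lambda_c\bE_c(H_1\wedge\tau)\delta_c.
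\]
A lattice function vanishing on $(-\infty,b]$ is determined recursively by its image under $D_n$. So \eqref{d1} and $e(a)=0$ give $e(c)=\int G(c,y)\phi(y)m_n(dy)$ for $c\le a$.

By \eqref{up}, a.s.\ the path rises immediately after each rational time before $\zeta$. Hence during any time interval before $\zeta$ it visits $\Lambda$ for all large $n$. It follows that $U^n_t\to U_t$ at all continuity times $t<\tau$. Thus, for dyadic $x\in(b,a)$,
\begin{align}\label{weak}
G(x,y)m_n(dy)\longrightarrow R(x,dy)\quad\text{weakly.}
\end{align}

Write $G(x,y)=h_x(y)W(a,y)$, where $h_x(y)=w_a(x,b)-w_a(x,y)$. The function $h_x$ is bounded, non-decreasing, and equal to a positive constant on $[x,a)$. Taking $x$ near $b$ in \eqref{weak}, we see that $W(a,y)m_n(dy)$ converges vaguely on $(b,a)$. We write its limit as $W(a,y)m(dy)$. Then, for dyadic $x$,
\begin{align}\label{dens}
R(x,dy)=G(x,y)m(dy)
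\end{align}
outside the countable set of discontinuities of $h_x$, which lies in $(b,x]$.

We remove the two restrictions. For all $x,y\in(b,a)$, the strong Markov property gives
\[
R(x,\{y\})=\bP_x(T_y<\tau)R(y,\{y\}),\qquad\bP_x(T_y<\tau)w_a(y,b)=h_x(y).
\]
So $R(\cdot,\{y\})$ is a multiple of $G(\cdot,y)$, and a dyadic $x<y$ identifies the factor as $m(\{y\})$. Thus \eqref{dens} holds on every singleton for every $x$, and it holds without exception for dyadic $x$. If dyadic points $x'$ decrease to $x$, then $Rf(x')\to Rf(x)$ for bounded $f$ by \eqref{up}, and $G(x',y)\to G(x,y)$ for $y\ne x$. Hence \eqref{dens} holds for all $x$.

By \eqref{harm} and Lemma \ref{restrict}, \eqref{P} holds with this $m$ for every interval whose closure lies in $(b,a)$. Therefore the measures obtained from different $(b,a)$ agree, and they define a Radon measure on $\bR$. It has full support because exit times from open intervals are positive. So $U$ has characteristics $(s,\sigma,J,m)$.

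{\bf Step 5.} If the characteristics of a process satisfy \eqref{R}, it is regular by Theorem \ref{constr}. Conversely, let it be regular. Then $w_{x+1}(x,y)\to0$ as $y\uparrow x$, so $W(x,y)\to0$. For fixed $y<x$, the continuity of $W(\cdot,y)$ at $x$ gives
\[
\limsup_{\eta\downarrow0}W(x+\eta,x-\eta)\le W(x,y).
\]
Now \eqref{R} follows from $(ii)$ of Theorem \ref{scale}.
\end{proof}

\begin{Rem}
The characteristics of a process are not unique. By \eqref{E} and \eqref{P}, two quadruples of characteristics describe the same process if and only if $\tilde W(x,y)=W(x,y)/\kappa(y)$ and $\tilde m=\kappa m$ for a positive function $\kappa$.
\end{Rem}

\begin{Rem}\label{ex}
For $\sigma=1$ and $J=0$ we have $W(x,y)=(s(x)-s(y))^+$, and we recover Feller's diffusions.

Next let $X$ be a non-monotone spectrally negative L\'evy process with Laplace exponent $\Psi$, Gaussian coefficient $\sigma_X$, L\'evy measure $\Pi$ and scale function $W_X$. Let $\Phi$ be the largest root of $\Psi$. Take $s(x)=x$, $\sigma(x)=\frac12\sigma_X^2e^{-\Phi x}$, $m(dy)=e^{-\Phi y}dy$ and
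\[
J(du\,dv)=e^{-\Phi v}\Pi(du-v)dv+(\Psi'(0+)\vee0)\,\delta_{(-\infty,\infty)}(du\,dv).
\]
Then $e^{\Phi x}\cD$ multiplies Laplace transforms by $\Psi(\lambda)/(\lambda-\Phi)$. Lemma \ref{verify} gives $W(x,y)=e^{\Phi y}W_X(x-y)$ for $x>y$, and \eqref{E} and \eqref{P} are the classical identities \cite[Chapter 8]{Kyp}. So in this case \eqref{canon} is the Wiener--Hopf factorization.
\end{Rem}

\section{Exit problem and potential measures}

Let $U$ have characteristics $(s,\sigma,J,m)$. Put $W^{\otimes1}=W$ and
\[
W^{\otimes(n+1)}(x,y)=\int W(x,z)W^{\otimes n}(z,y)m(dz),\qquad W^{(q)}=\sum_{n\ge0}q^nW^{\otimes(n+1)}.
\]
The series converges, since $W^{\otimes(n+1)}(x,y)\le W(x,y)^{n+1}m((y,x))^n/n!$. Define $G^{(q)}_{b,a}$ as $G_{b,a}$ with $W^{(q)}$ in place of $W$. Part $(i)$ below has the form obtained in \cite{N1,NYa}; the new point is that $W$ is computed from the triplet. Part $(ii)$ is a formula of Ikeda--Watanabe type \cite{IW}, and it identifies $J$ as the jump intensity.

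\begin{Thm}\label{exit}
Let $q\ge0$, $b<x<a$ and $\tau=\tau_{b,a}$.
\begin{enumerate}
\item[$(i)$] The identity \eqref{intro} holds, and $R^{(q)}_{b,a}(x,dy)=G^{(q)}_{b,a}(x,y)m(dy)$ on $(b,a)$.
\item[$(ii)$] If $U$ is regular and $g\ge0$ is a Borel function vanishing off $(-\infty,b)$, then
\[
\bE_x\big(e^{-q\tau}g(U_\tau)\big)=\int_{\{b<v<a\}}G^{(q)}_{b,a}(x,v)g(u)J(du\,dv).
\]
\end{enumerate}
\end{Thm}
\begin{proof}
We drop the subscripts $b,a$.

{\bf Step 1.} Let $q=0$. Only $(ii)$ needs proof, and we may assume that $g\in\cF$ has compact support in some interval $(b_0,b)$. The measure $\nu(dv)=1_{(b,a)}(v)\int g(u)J(du\,dv)$ is finite. Put $h=g+G\nu=g+W\mu$, where $\mu=\lambda\delta_b-\nu$ for a constant $\lambda$. For $z\in(b,a)$,
\[
\cD_\eps g(z)=-\int_{\{v>z\}}g(u)J(du\,dv)=\text{const.}+\nu((b,z]).
\]
Hence $\cD_\eps(g+W_\eps\mu)$ is a.e.\ constant on $(b,a)$.

Let $\eta>0$. By Lemma \ref{dense} on $[b_0,b]$, and by adding a multiple of $\delta_b$, we find a finitely supported $\mu'$ on $[b_0,b]$ with $|h-W\mu'|<\eta$ on $(-\infty,b]\cup\{a\}$. Apply Lemma \ref{maxeps} to $\pm(g+W_\eps\mu-W_\eps\mu')$ and let $\eps\downarrow0$. This gives $|h-W\mu'|\le\eta$ on $[b,a]$. By \eqref{harm}, $|h(x)-\bE_x(h(U_\tau))|\le2\eta$. Since $h(x)=G\nu(x)$ and $h(U_\tau)=g(U_\tau)$, we obtain $(ii)$.

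{\bf Step 2.} Let $q>0$. By the Markov property, each of the three expectations is obtained from its value at $q=0$ by applying $1-qR^{(q)}=(1+qG)^{-1}$. If $f=W^{(q)}\mu$ for a finite signed measure $\mu$ on $[b,a)$, then $f=W\mu+qW(fm)$. So $(1+qG)f$ is $W\mu$ plus a multiple of $W(\cdot,b)$, and it equals $f(a)$ at $a$. It follows that
\[
(1+qG)\frac{W^{(q)}(\cdot,b)}{W^{(q)}(a,b)}=\frac{W(\cdot,b)}{W(a,b)},\qquad(1+qG)G^{(q)}(\cdot,y)=G(\cdot,y).
\]
This proves the theorem.
\end{proof}

\begin{Cor}
For $b<x<a$,
\[
\frac14\,\frac{\cR(b,x)}{\cR(b,a)}\le\bP_x(\tau_a^+<\tau_b^-)\le4\,\frac{\cR(b,x)}{\cR(b,a)}.
\]
Moreover, $\bP_x(T_y<\infty)=1$ for all $x,y$ if and only if
\[
\sup_{a>0}\cR(0,a)=\sup_{b<0}\cR(b,0)=\infty.
\]
\end{Cor}
\begin{proof}
The estimate follows from \eqref{E} and Theorem \ref{scale}. By the same theorem, the last condition means that $W(\infty,y)=W(x,-\infty)=\infty$ for all $x,y$. Suppose this holds. Then, for $x<a$,
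\[
\bP_x(\tau_a^+<\infty)=\lim_{b\to-\infty}\frac{W(x,b)}{W(a,b)}\ge1-\lim_{b\to-\infty}\frac{W(a,x)}{W(a,b)}=1.
\]
For $b<x$ we have $\bP_x(\tau_a^+<\tau_b^-)\to0$ as $a\to\infty$. So a.s.\ $\tau_b^-<\tau_a^+<\infty$ for some $a$, and $b$ is visited.

Conversely, suppose that every point is visited a.s. Then $\bP_x(\tau_a^+<\tau_b^-)\to0$ as $a\to\infty$, so $W(\infty,b)=\infty$ for all $b$. If $W(x,-\infty)$ were finite, we would get $1=\bP_x(\tau_a^+<\infty)\le W(x,-\infty)/W(a,x)\to0$, which is absurd.
\end{proof}

\begin{Rem}
Let $s(x)=x$, $\sigma=0$ and $J(du\,dv)=\kappa(u,v)(v-u)^{-1-\alpha}du\,dv$. Here $1<\alpha<2$, and $\kappa$ is merely Borel and bounded between two positive constants. By Remark \ref{ex} and $(iii)$ of Theorem \ref{scale}, $W(x,y)$ is comparable to $(x-y)^{\alpha-1}$ for $x>y$. So the process exists for every speed measure, and $\bP_x(\tau_a^+<\tau_b^-)$ is comparable to $((x-b)/(a-b))^{\alpha-1}$.
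\end{Rem}

Noba \cite{N1,N2} gave criteria for two given processes with one-sided jumps to be in duality. The canonical form shows that a regular process always has such a dual.

\begin{Cor}
If $U$ is regular, there is a regular process $\hat U$ such that $U$ and $-\hat U$ are in duality with respect to $m$.
\end{Cor}
\begin{proof}
Put $\hat s(x)=-s(-x)$ and $\hat\sigma(x)=\sigma(-x)$. Let $\hat J$ and $\hat m$ be the images of $J$ and $m$ under $(u,v)\mapsto(-v,-u)$ and $y\mapsto-y$. Let $w$ be the derivative of $W_\eps(\cdot,b)$, and let $\hat w(z)$ be the derivative of $\hat W_\eps(\cdot,-a)$ at $-z$. Then, a.e.\ on $(b,a)$,
\begin{align*}
(\sigma(x)+\eps)w(x)+\int_b^xK(x,z)w(z)ds(z)&=1,\\
(\sigma(z)+\eps)\hat w(z)+\int_z^aK(x,z)\hat w(x)ds(x)&=1.
\end{align*}
Integrating the first equation against $\hat w\,ds$ and the second against $w\,ds$, we get $\int_b^a\hat w\,ds=\int_b^aw\,ds$. Hence $\hat W(-b,-a)=W(a,b)$. In particular the new triplet satisfies \eqref{R}, and Theorem \ref{constr} provides $\hat U$. We have $\hat G^{(q)}_{-a,-b}(-y,-x)=G^{(q)}_{b,a}(x,y)$, so the killed resolvents are in duality. Let $(b,a)$ increase to $\bR$.
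\end{proof}

\section{Approximation problem}

\begin{Thm}\label{approx}
Let $U^{(n)}$ and $U$ be regular processes whose characteristics have scale functions $W_n$, $W$ and speed measures $m_n$, $m$. Suppose that $U$ has infinite lifetime. If $W_n\to W$ pointwise and $m_n\to m$ vaguely, then for every starting point $U^{(n)}$ converges to $U$ in law for the Skorokhod topology.
\end{Thm}
\begin{proof}
Each $W_n$ is monotone in both variables and $W$ is continuous, so the convergence is locally uniform. Fix $b<a$ and $f\in C_0(b,a)$, and write $G_n$, $G$ for the Green operators on $(b,a)$. The masses $m_n([b,a])$ are bounded, and $\{G(x,\cdot)f:x\in[b,a]\}$ is compact in $C_0(b,a)$. Hence $G_nf\to Gf$ uniformly.

Thus every $h=Gf$ in the domain of the killed generator $\cL$ is the uniform limit of $h_n=G_nf$, and $\cL_nh_n=-f=\cL h$. For Feller processes this implies convergence in law \cite[Theorem 19.25]{Kal}. So the killed processes converge.

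Given $t$, take $(b,a)$ so large that $U$ stays in $(b+1,a-1)$ up to time $t+1$ with probability close to one. Then, for large $n$, $U^{(n)}$ agrees with its killed version up to time $t$ with probability close to one. The assertion follows.
\end{proof}

Noba and Yano \cite{NY} approximated their process by deleting small jumps. The following version applies to all regular processes.

\begin{Cor}
Let $U$ be a regular process with infinite lifetime and characteristics $(s,\sigma,J,m)$, and let $\eps_n\downarrow0$. If $k_n\to\infty$ sufficiently fast, then the processes with characteristics $(s,\sigma+\eps_n,1_{\{v-u>1/k_n\}}J,m)$ converge to $U$ in law.
\end{Cor}
\begin{proof}
The triplet $(s,\sigma+\eps,J^{[k]})$ has resistance at most $(s(a)-s(b))/\eps$, so it satisfies \eqref{R}. By Lemma \ref{verify}, its scale function is the solution of \eqref{volterra} with $J^{[k]}$ in place of $J$. By Steps 1 and 2 in the proof of Theorem \ref{scale}, this solution decreases to $W_\eps$ as $k\to\infty$. Also $W_\eps\uparrow W$. Both limits are locally uniform by Dini's theorem, so Theorem \ref{approx} applies.
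\end{proof}

\end{document}
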